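\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{prob}{Problem}
\newtheorem{examp}{Example}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\newcommand{\IR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Local and global quasisymmetry on boundaries]{Local and global quasisymmetry on the boundaries of hyperbolic groups that do not split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hyperbolic group; visual metric; quasiconformality; weak quasisymmetry; quasim\"obius mapping; property (FA)}

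\begin{abstract}
It is an open problem whether quasiconformality implies quasisymmetry on boundaries of hyperbolic groups without local cut points. We settle its locally uniform version for all hyperbolic groups with Serre's property (FA). If the boundary of such a group is not a circle, then every homeomorphism of it that is locally weakly $H$-quasisymmetric off one point is quasim\"obius, with distortion depending only on $H$ and the group. No Loewner property or Poincar\'e inequality is assumed. The result applies to all infinite hyperbolic Kazhdan groups and to random groups.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-1}

Quasiconformality is a condition on arbitrarily small balls. A basic fact of the Euclidean theory is that in dimension at least two it controls balls of every size \cite{Ge}. Since the work of Mostow \cite{Mo}, Gromov \cite{Gr} and Pansu \cite{Pan}, this passage from small scales to large ones has also been studied on boundaries of negatively curved spaces, where it connects analysis with quasi-isometries. We first recall the notions involved. Distances are written $|x-y|$ in every metric space, and $\BB(x,r)$ is an open ball.

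\begin{defin}
A homeomorphism $f:X\to Y$ is {\it $H$-quasiconformal} if
\begin{equation}\label{eq-qc}
\limsup_{r\to0}\frac{\sup\{|f(x)-f(y)|:|x-y|\le r\}}{\inf\{|f(x)-f(y)|:|x-y|\ge r\}}\le H\qquad\text{for all }x\in X.
\end{equation}
\end{defin}

\begin{defin}
Let $\eta$ and $\theta$ be homeomorphisms of $[0,\infty)$. An embedding $f$ is
\begin{enumerate}
\item {\it $\eta$-quasisymmetric} if $|x-a|\le t|x-b|$ implies $|f(x)-f(a)|\le\eta(t)|f(x)-f(b)|$;
\item {\it weakly $H$-quasisymmetric} if $|x-a|\le|x-b|$ implies $|f(x)-f(a)|\le H|f(x)-f(b)|$;
\item {\it $\theta$-quasim\"obius} if a quadruple with cross-ratio $t=\frac{|a-c||b-d|}{|a-d||b-c|}$ is always sent to one with cross-ratio at most $\theta(t)$.
\end{enumerate}
It has one of these properties {\it locally} on an open set if each point of the set has a neighborhood on which the property holds. Nothing is assumed about the size of these neighborhoods.
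\end{defin}

If the ratio in \eqref{eq-qc} is at most $H$ for $r<r_0(x)$, where $r_0$ is locally bounded away from zero, then $f$ is locally weakly $H$-quasisymmetric. So local weak quasisymmetry is the locally uniform version of quasiconformality.

The boundary $\partial G$ of a hyperbolic group $G$ will always carry a visual metric. Its global geometry reflects that of $G$ as follows.

\begin{Thm}[\cite{Pau,Va}]\label{Thm-A}
The boundary map of an $(L,A)$-quasi-isometry between non-elementary hyperbolic groups is $\theta$-quasim\"obius, where $\theta$ depends only on $L$, $A$ and the groups. Conversely, every quasim\"obius homeomorphism between the boundaries is induced by a quasi-isometry.
\end{Thm}

The main general tool for obtaining global control from \eqref{eq-qc} is due to Heinonen and Koskela.

\begin{Thm}[{\cite[Section 4]{HK}}]\label{Thm-B}
Every quasiconformal homeomorphism between compact Ahlfors $Q$-regular Loewner spaces, $Q>1$, is quasisymmetric.
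\end{Thm}

Theorem \ref{Thm-B} covers the boundaries of rank one symmetric spaces other than the circle, and those of certain hyperbolic buildings \cite{BP1}. However, a group boundary without local cut points need not be quasisymmetric to a Loewner space \cite{BP2}, and the Loewner property is hard to decide for a given group. The following problem is recorded in the list \cite{Ka}.

\begin{prob}\label{prob-1}
In what generality does quasiconformality imply quasisymmetry? In particular, does it do so on connected self-similar spaces without local cut points, or on boundaries of hyperbolic groups?
\end{prob}

Self-similarity is not enough. This is shown by the familiar shears of Rickman's rug (cf. \cite{Pan,SX}).

\begin{examp}\label{exa-1}
Give $X=(\IR/\mathbb Z)^2$ the metric $|x-x'|+|y-y'|^{1/2}$. It is Ahlfors regular, has no local cut points, and admits the expanding local similarity $(x,y)\mapsto(2x,4y)$. Nevertheless:
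\begin{enumerate}
\item some $1$-quasiconformal homeomorphism of $X$ is not quasisymmetric;
\item there is no $\theta$ such that all locally weakly $2$-quasisymmetric homeomorphisms of $X$ are $\theta$-quasim\"obius.
\end{enumerate}
\end{examp}

A group has {\it property} (FA) if each of its actions on a simplicial tree has a fixed point. For finitely generated groups this means that the group does not split as a nontrivial amalgam or an HNN extension \cite{Se}. Our main result shows that this algebraic condition can replace the Loewner property.

\begin{thm}\label{thm-1}
Let $G$ be an infinite hyperbolic group with property {\rm(FA)} whose boundary is not a circle, and let $G'$ be a hyperbolic group. Suppose that a homeomorphism $f:\partial G\to\partial G'$ is locally weakly $H$-quasisymmetric on the complement of one point. Then
\begin{enumerate}
\item $f$ is the boundary map of an $(L,A)$-quasi-isometry $G\to G'$;
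\item $f$ is $\theta$-quasim\"obius,
\end{enumerate}
where $L$, $A$ and $\theta$ depend only on $H$ and on the two groups with their word metrics and visual metrics.
\end{thm}

\begin{rem}
$(i)$ The circle has to be excluded. Hyperbolic triangle groups have property (FA), and every diffeomorphism of the round circle is locally weakly $2$-quasisymmetric.

$(ii)$ By Theorem \ref{Thm-A}, it is enough that $G$ be quasi-isometric to a group as in Theorem \ref{thm-1}.

$(iii)$ Theorem \ref{thm-1} does not solve Problem \ref{prob-1} in full. We do not treat groups that split over non-elementary subgroups, apart from those covered by $(ii)$. We also need the bound in \eqref{eq-qc} to be locally uniform off one point, so the purely pointwise condition is not covered.
\end{rem}

For $\xi\in\partial G$, a {\it parabolic metric} on $\partial G\setminus\{\xi\}$ is a metric comparable to $|x-y|/(|x-\xi||y-\xi|)$. This space plays the role of $\IR^n$, and we obtain the analogue of the Euclidean theorem.

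\begin{thm}\label{thm-2}
Let $G$ and $G'$ be as in Theorem \ref{thm-1}. For a homeomorphism $f:\partial G\setminus\{\xi\}\to\partial G'\setminus\{\xi'\}$, the following are quantitatively equivalent in the parabolic metrics:
\begin{enumerate}
\item $f$ is locally weakly $H$-quasisymmetric;
\item $f$ is $\eta$-quasisymmetric.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-1}
The conclusions of Theorems \ref{thm-1} and \ref{thm-2} hold for every infinite hyperbolic group with Kazhdan's property {\rm(T)}. They hold with overwhelming probability for a random group at any density less than $1/2$.
\end{cor}

The proof follows the classical plan, used by Mostow \cite{Mo} and Ferrand \cite{Fe}, of showing that monotone functions of bounded energy are equicontinuous. Our energies are sums of oscillations over all scales, in the spirit of \cite{BP2,BS,Ca}, and we normalize them by a minimal capacity, as is done in analysis on fractals (see \cite{Ki}). The minimum is taken over all pairs of continua, with a weight vanishing to high order at one point. This choice supplies the lower bound that is usually assumed in the form of a Loewner property. In return, the functions of finite energy need not separate points. They define a quotient of $\partial G$, analogous to the $\ell_p$-equivalence quotients studied in \cite{BoK}. We use property (FA), through arguments modeled on Bowditch's \cite{Bo2}, to show that this quotient is nontrivial and has no cut points.

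Example \ref{exa-1} is verified in Section \ref{sec-2}, and Section \ref{sec-3} collects preliminaries. Section \ref{sec-4} contains the consequence of property (FA) that we need. The energies and the quotient are constructed in Section \ref{sec-5}. We prove Theorem \ref{thm-1} in Section \ref{sec-6}, and Theorem \ref{thm-2} and Corollary \ref{cor-1} in Section \ref{sec-7}.

\section{Properties of the example}\label{sec-2}

For a continuous function $\varphi$ on $\IR/\mathbb Z$, let $f_\varphi(x,y)=(x+\varphi(y),y)$. Take $\varphi$ smooth off $0$ and equal to $y\sin(\pi/y^2)$ near $0$. At every $y$ we have $|\varphi(y')-\varphi(y)|=o(|y'-y|^{1/2})$ as $y'\to y$, so $f_\varphi$ is $1$-quasiconformal. For $y_k=k^{-1/2}$ and $y_k'=(k+\frac12)^{-1/2}$,
$$\frac{|\varphi(y_k)-\varphi(y_k')|}{|y_k-y_k'|^{1/2}}\to\infty.$$
Since $f_\varphi$ preserves horizontal distances, it is not quasisymmetric. This proves (1).

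Now choose smooth functions $\varphi_j\to\varphi$ uniformly. Each $f_{\varphi_j}$ is $\sqrt2$-bilipschitz on small sets, and hence locally weakly $2$-quasisymmetric. If all these maps were $\theta$-quasim\"obius, then $f_\varphi$ would be too. A quasim\"obius map between bounded spaces is quasisymmetric, so this contradicts (1), and (2) follows.\qed

\section{Auxiliary results}\label{sec-3}

\subsection{Boundaries of hyperbolic groups}

From now on, $G$ is as in Theorem \ref{thm-1}, $\Sigma$ is a finite symmetric generating set, and $Z=\partial G$. By Stallings' theorem $G$ is one-ended, and by \cite[Theorem 6.2]{Bo1} $Z$ has no local cut points. Hence $Z$ is linearly connected and annularly linearly connected \cite{BK2,Ma}.

We replace the distance between two points by the infimum of the diameters of connected sets containing them. This is a bilipschitz change of metric. We also scale so that $\diam Z=1$. Then the following hold; see \cite{Co} for (B1), and \cite{Gr,KB} for the standard facts in (B3) and (B4).

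\begin{enumerate}
\item[(B1)] $Z$ is Ahlfors $Q$-regular for some $Q$.
\item[(B2)] Open balls are connected. There is $\Lambda\ge1$ such that any two points of an annulus $\{y:r\le|y-x|\le R\}$ are joined by an arc in $\{y:r/\Lambda\le|y-x|\le\Lambda R\}$.
\item[(B3)] There is $C_0\ge1$ such that for all $x\in Z$ and $0<r\le1$ some $g\in G$ satisfies
\begin{equation}\label{eq-zoom}
\frac1{C_0}\le\frac{|gy-gz|\,(r+|x-y|)(r+|x-z|)}{r\,|y-z|}\le C_0\qquad(y\ne z).
\end{equation}
Every $g\in G$ satisfies \eqref{eq-zoom} for some $x$ and $r$.
\item[(B4)] The action on $Z$ is a minimal convergence action. It is properly discontinuous and cocompact on triples of distinct points. The pairs of fixed points of loxodromic elements are dense in $Z\times Z$.
\end{enumerate}

Formula \eqref{eq-zoom} describes the change of visual metric when the base point moves along a ray towards $x$. It shows that the elements of $G$ distort cross-ratios by a bounded factor, and that they are locally $\eta_0$-quasisymmetric for one fixed $\eta_0$. By (B4), we may fix $\delta_0>0$ such that every triple has a $\delta_0$-separated translate.

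\begin{lem}\label{lem-triple}
There is a triple $T$ in $Z$ with the following property. For every closed $G$-invariant equivalence relation on $Z$ with more than one class, the points of $T$ lie in three different classes. Moreover, all classes of such a relation are nowhere dense.
\end{lem}

\begin{proof}
Let $U_1,U_2,V_1,V_2$ be nonempty open sets. A high power $g$ of a loxodromic element with repelling point in $U_1$ and attracting point in $V_2$ satisfies $gU_i\cap V_i\neq\emptyset$ for $i=1,2$. Hence the pairs with dense orbit form a residual subset of $Z\times Z$. Choose $T$ so that all its pairs belong to this subset. A pair with dense orbit cannot be equivalent, and both assertions follow.
\end{proof}

\begin{lem}\label{lem-same}
Let $G'$ be hyperbolic. If a homeomorphism $f:Z\to\partial G'$ is quasisymmetric on a nonempty open set $U$, then $Z$ and $\partial G'$ are quasisymmetrically equivalent.
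\end{lem}

\begin{proof}
Take triples $T_k\subset U$ shrinking to a point of $U$. Choose $g_k\in G$ and $g_k'\in G'$ such that $g_kT_k$ and $g_k'f(T_k)$ are uniformly separated. Since cross-ratios are distorted boundedly, the complements of $g_kU$ and $g_k'f(U)$ have diameters tending to $0$. The maps $g_k'fg_k^{-1}:g_kU\to g_k'f(U)$ are uniformly quasim\"obius. By \cite[Lemma 2.1]{BK1}, they subconverge to a quasim\"obius homeomorphism $Z\to\partial G'$. It is quasisymmetric because both spaces are bounded.
\end{proof}

\subsection{Cells}

For each integer $k\ge0$, fix a maximal $2^{-k}$-separated subset of $Z$. The balls $B=\BB(z_B,2^{1-k})$ centered at its points are the {\it cells of level $k$}. Cells with different centers or levels are regarded as different. A cell of level $k$ is connected and has diameter comparable to $2^{-k}$. There are at most $C2^{kQ}$ such cells, and every set of diameter less than $2^{-k}$ lies in one of them.

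\begin{lem}\label{lem-cell}
Let $h$ be a homeomorphism of $Z$ that is locally $\eta$-quasisymmetric on a neighborhood of a compact set $K$, and let $\kappa>0$. To all but finitely many cells $B$ with $z_B\in K$ one can assign a cell $B^*$ such that
$$h(B)\subset B^*\quad\text{and}\quad\diam B^*<\kappa.$$
The assignment is at most $C$-to-one, where $C$ depends only on $\eta$ and $Z$.
\end{lem}

\begin{proof}
Choose $\rho>0$ such that $h$ is $\eta$-quasisymmetric on $\BB(y,\rho)$ for all $y\in K$. Let $B^*$ be a cell that contains $h(B)$ and has comparable diameter. By the uniform continuity of $h$ and $h^{-1}$, for all but finitely many $B$ we have $\diam B^*<\kappa$ and $h^{-1}(B^*)\subset\BB(z_B,\rho)$. For these cells, quasisymmetry gives $\diam h^{-1}(B^*)\le C\diam B$; see \cite[Proposition 10.8]{He}. By (B1), a set contains only boundedly many cells whose diameter is comparable to its own.
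\end{proof}

We call the finitely many omitted cells {\it exceptional}.

\subsection{Monotone functions}

Write $\osc_Au=\sup_Au-\inf_Au$. For $0<c<1$, a continuous function $u$ on $Z$ is {\it $c$-monotone} if all components of all the sets $\{u>t\}$ and $\{u<t\}$ have diameter at least $c$. The next lemma is a version of Lebesgue's straightening.

\begin{lem}\label{lem-mono}
For each continuous $u:Z\to[0,1]$ there is a $c$-monotone $\tilde u:Z\to[0,1]$ with $\osc_B\tilde u\le\osc_Bu$ for every cell $B$. If $u$ is identically $0$ or identically $1$ on a continuum of diameter at least $c$, then $\tilde u=u$ there.
\end{lem}

\begin{proof}
Call a set {\it large} if it is connected and has diameter at least $c$. Put
$$u^-(x)=\sup\{\inf\nolimits_Au:\ A\text{ is large},\ x\in A\},\qquad u^+=-(-u)^-.$$
Then $u^-\le u\le u^+$. If $x,y\in B$ and $A\ni x$ is large, then $A\cup B$ is large, and so $u^-(y)\ge\inf_Au-\osc_Bu$. Thus neither operation increases the oscillation on a cell, and both preserve continuity. By definition, the components of $\{u^->t\}$ and of $\{u^+<t\}$ are large.

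Let $v=u^-$ and $\tilde u=v^+$. The last assertion of the lemma is clear, and it remains to consider a component $D$ of $\{\tilde u>t\}$. Suppose that $\diam D<c$. Then $v\le t$ on $D$, since otherwise $D$ would contain a component of $\{v>t\}$. Take $y\in\partial D$. As $\tilde u(y)\le t$, for each $t'>t$ there is a large set $A\ni y$ on which $v<t'$. The set $A\cup D$ is large, so $\tilde u\le t'$ on $D$. Letting $t'\to t$ gives a contradiction.
\end{proof}

\section{Nested families and splittings}\label{sec-4}

\begin{defin}\label{def-nest}
A {\it nested family} consists of a $G$-orbit $\cP$ of pairwise disjoint, nonempty, nowhere dense compact subsets of $Z$, and a $G$-equivariant choice of sets $\cU_P$ of continuous functions $Z\setminus P\to\IR$, $P\in\cP$, such that:
\begin{enumerate}
\item $\cU_P$ contains a nonconstant function;
\item if $P\neq P'$, $u\in\cU_P$ and $u'\in\cU_{P'}$, then $u$ has a constant value $u(P')$ on $P'$, and at each point of $Z\setminus(P\cup P')$ we have $u=u(P')$ or $u'=u'(P)$.
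\end{enumerate}
\end{defin}

The aim of this section is the following lemma, which will be applied twice.

\begin{lem}\label{lem-nest}
There is no nested family.
\end{lem}

A {\it dendrite} is a metrizable continuum in which any two distinct points are separated by a third. We use a theorem of Bowditch; see also \cite{Le}.

\begin{Thm}[\cite{Bo2}]\label{Thm-C}
Let $\Gamma$ be a finitely presented one-ended group whose finite subgroups have bounded order. If $\Gamma$ acts as a minimal discrete convergence group on a dendrite with more than one point, then $\Gamma$ splits over a two-ended subgroup.
\end{Thm}

\begin{proof}[Proof of Lemma \ref{lem-nest}]
Suppose that a nested family exists. Partition $Z\setminus P$ into {\it sides}, two points being in the same side when all functions in $\cU_P$ agree at them. Sides are closed in $Z\setminus P$. For $P'\ne P$, let $\sigma(P,P')$ be the side of $P$ containing $P'$. Definition \ref{def-nest}(2) gives
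\begin{equation}\label{eq-nest}
Z=\sigma(P,P')\cup\sigma(P',P).
\end{equation}

Let $S(x,y)$ be the set of $P\in\cP$ for which $x$ and $y$ lie in two different sides of $P$. Denote these sides by $X_P$ and $Y_P$. For distinct $P,P'\in S(x,y)$, write $P<P'$ if $\sigma(P,P')=Y_P$. By \eqref{eq-nest}, exactly one of $P<P'$ and $P'<P$ holds, and
\begin{equation}\label{eq-order}
P<P'\quad\text{implies}\quad Z=Y_P\cup X_{P'},\quad Y_{P'}\subsetneq Y_P,\quad X_P\subsetneq X_{P'}.
\end{equation}
So $S(x,y)$ is a countable linear order. For any $z\in Z$, \eqref{eq-order} also shows:

\smallskip
$(*)$ The sets $\{P:z\in Y_P\}$ and $\{P:z\in X_P\}$ are an initial and a final segment of $S(x,y)$, and together they omit at most one element.
\smallskip

Recall that a linear order is {\it scattered} if it contains no copy of $\mathbb Q$.

\begin{claim}\label{cla-scat}
All the orders $S(x,y)$ are scattered.
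\end{claim}

Write $x\approx y$ if $S(x,y)$ is scattered. The two segments in $(*)$ are ordered subsets of $S(x,z)$ and $S(z,y)$, so $\approx$ is an equivalence relation. To see that it is closed, let $x\not\approx y$ and choose $P<P'$ in $S(x,y)$ with a copy of $\mathbb Q$ between them. If $x'$ and $y'$ are close to $x$ and $y$, then $x'\notin Y_P$ and $y'\notin X_{P'}$. By \eqref{eq-order}, this copy of $\mathbb Q$ lies in $S(x',y')$.

Hence $D=Z/{\approx}$ is a metrizable continuum. Suppose that it has more than one point. As a quotient of $Z$, it carries a minimal convergence action of $G$. We show that it is a dendrite.

Let $x\not\approx y$. Choose $R$ in a copy of $\mathbb Q$ in $S(x,y)$, and a point $w\in R$. Then $w\not\approx x$ and $w\not\approx y$. Take $u\in\cU_R$ with $u(x)\ne u(y)$, and take $t$ strictly between these values and different from the countably many numbers $u(P)$, $P\neq R$.

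Let $a\in Z$ and $P\in S(a,w)$. Then $a\notin\sigma(P,R)$, so $a\in\sigma(R,P)$ and $u(a)=u(P)$. This has two consequences. First, $S(a,w)=\emptyset$ for all $a\in R\cup\{u=t\}$, so these points are equivalent to $w$. Second, if $u(b)\ne u(a)$, then $b\in\sigma(P,R)$ for every $P\in S(a,w)$, so $S(a,w)$ is an ordered subset of $S(a,b)$. Therefore $u$ is constant on every class other than $[w]$. The conditions $u<t$ and $u>t$ now split $D\setminus\{[w]\}$ into two open sets, and they separate $[x]$ from $[y]$.

Thus $D$ is a dendrite, and $G$ splits by Theorem \ref{Thm-C}. This contradicts (FA) and proves the claim.
\medskip

Next we construct an action on a simplicial tree. Each $R\in\cP$ partitions the set $\cP$: one block is $\{R\}$, and the other members are grouped according to the side of $R$ containing them. Let $S[P,P']$ be the set of those $R$ for which $P$ and $P'$ lie in different blocks. If $P\ne P'$, $x\in P$ and $y\in P'$, then $S[P,P']=S(x,y)\cup\{P,P'\}$. This is a countable scattered order with end points $P$ and $P'$.

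Let $\mathcal R$ be the ring of sets generated by all $S[P,P']$, and let $\Omega$ be its Stone space. Each $E\in\mathcal R$ corresponds to a compact open set $\widehat E\subset\Omega$. By $(*)$, a member of $\mathcal R$ contained in $S[P,P']$ is a Boolean combination of initial segments. An ultrafilter on the algebra generated by the initial segments is determined by the union of the initial segments not belonging to it, together with whether this union belongs to it. A countable scattered order has only countably many initial segments. Hence $\widehat{S[P,P']}$ is countable.

Since $S[P,P'']\subset S[P,P']\cup S[P',P'']$, the space $\Omega$ is covered by the translates of the finitely many countable compact open sets $\widehat{S[P,\gamma P]}$, where $P$ is fixed and $\gamma\in\Sigma$. So $\Omega$ has a last nonempty Cantor--Bendixson derivative $\Omega_0$. This set is $G$-invariant and meets each $\widehat E$ in a finite set. Therefore
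$$\ell(P,P')=\#\big(\Omega_0\cap\widehat{S[P,P']}\big)$$
is a nonzero, integer-valued, $G$-invariant pseudometric on $\cP$.

\begin{claim}\label{cla-bdd}
The pseudometric $\ell$ is bounded.
\end{claim}

We verify the four-point condition. Take four distinct members of $\cP$. Each of their three pairings gives a sum of two distances, and we must show that the two largest sums are equal. Only finitely many points of $\Omega_0$ contribute. Using disjoint neighborhoods of these points, we can replace them by distinct elements $R\in\cP$ belonging to the same sets among the six sets $S[\cdot,\cdot]$ involved.

Such an $R$ induces a partition of the four members. If no block has exactly two members, then $R$ contributes equally to the three sums. Otherwise it contributes less than $2$ to the pairing containing that block, and $2$ to each of the other pairings. Suppose that $R\ne R'$ are both of the second kind. By \eqref{eq-nest}, one block of $R$ and one block of $R'$ cover all four members. These blocks are complementary pairs, so $R$ and $R'$ single out the same pairing. The four-point condition follows.

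Consequently $(\cP,\ell)$ maps equivariantly and isometrically into a simplicial $G$-tree with edges of length $1/2$; see \cite[Chapter 2]{Ch}. By (FA), orbits in this tree are bounded. The claim is proved.
\medskip

Finally, choose $P,P'$ with $\ell(P,P')\ge1$, and put
$$V=Z\setminus(P\cup\sigma(P,P')),\qquad V'=Z\setminus(P'\cup\sigma(P',P)).$$
These sets are open, nonempty by Definition \ref{def-nest}(1), and disjoint by \eqref{eq-nest}. Every $R\in S[P,P']$ belongs to $S(v,v')$ for all $v\in V$ and $v'\in V'$. For $R=P$ or $P'$ this is immediate from \eqref{eq-nest}. For the other $R$ we have $\sigma(P,R)=\sigma(P,P')$, so $V\subset\sigma(R,P)$, and likewise $V'\subset\sigma(R,P')$. In particular, each such $R$ misses $V\cup V'$.

By (B4), there is $g\in G$ with $g(Z\setminus V)\subset V'$. Then $g^jR\subset V'$ and $g^{-j}R\subset V$ for all $j\ge1$ and $R\in S[P,P']$. Hence the sets $g^iS[P,P']$, $|i|<N$, are pairwise disjoint and contained in $S[g^{-N}P,g^NP]$. This gives $\ell(g^{-N}P,g^NP)\ge2N-1$ for all $N$, contrary to Claim \ref{cla-bdd}.
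\end{proof}

\section{Energies adapted to a sequence of homeomorphisms}\label{sec-5}

Call a homeomorphism of $Z$ {\it $\eta$-admissible} if both it and its inverse are locally $\eta$-quasisymmetric off one point. In this section we fix $\eta$ and a sequence $(h_n)$ of $\eta$-admissible homeomorphisms. We also fix a nonprincipal ultrafilter on $\mathbb N$. Limits in $n$, boundedness in $n$ and the words ``almost all $n$'' refer to this ultrafilter.

\subsection{The normalization}

Put
$$q=Q+1,\qquad s=q^2,\qquad\delta=\frac1{12C_0},\qquad\varepsilon_n=\frac{\delta}{2\Lambda n},$$
and let $\Phi_\tau(t)=\min\{1,(t/\tau)^q\}$ for $\tau>0$. Note that $\Phi_\tau(at)\le a^q\Phi_\tau(t)$ for $a\ge1$.

A {\it configuration} is a pair $(\xi,u)$, where $\xi\in Z$ and $u$ is continuous on $Z$, for which there are continua $E,F\subset Z\setminus\BB(\xi,\delta)$ of diameter at least $\delta$ with $u\le0$ on $E$ and $u\ge1$ on $F$. Define
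$$m_n(\tau)=\inf_{(\xi,u)}\ \sum_{|z_B-\xi|\ge\varepsilon_n}|z_B-\xi|^s\,\Phi_\tau(\osc_Bu),$$
where the infimum is over all configurations and the sum is over cells of all levels.

\begin{lem}\label{lem-m}
The number $m_n(\tau)$ is finite, and $m_n(\tau)\to\infty$ as $\tau\to0$.
\end{lem}

\begin{proof}
There are configurations with $u$ Lipschitz, and for them the sum converges because $q>Q$.

For any configuration, (B2) gives an arc from $E$ to $F$ outside $\BB(\xi,\delta/\Lambda)$. If $2^{1-k}\le\delta/(2\Lambda)$, the cells of level $k$ meeting this arc have centers at distance at least $\delta/(2\Lambda)$ from $\xi$. The oscillations of $u$ on them add up to at least $1$, so one of these oscillations is at least $2^{-kQ}/C$. Each such level with $2^{-kQ}/C\ge\tau$ therefore contributes at least $(\delta/2\Lambda)^s$ to the sum. The number of these levels tends to infinity as $\tau\to0$.
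\end{proof}

Enumerate $G$. For each $n$, apply Lemma \ref{lem-cell} with $\kappa=\varepsilon_n^2$ to the following maps:
\begin{itemize}
\item the first $n$ elements of $G$, with $K=Z$;
\item $h_n$ and $h_n^{-1}$, with $K$ the complement of the ball of radius $\varepsilon_n^2$ about the excluded point.
\end{itemize}
Let $N_n\ge1$ bound the total number of exceptional cells. By Lemma \ref{lem-m}, we can choose $\tau_n$ such that $m_n=m_n(\tau_n)\ge nN_n$. For a continuous function $u$ on $Z$, define its {\it energy measure}
$$\mu_n[u]=\frac1{m_n}\sum_B\Phi_{\tau_n}(\osc_Bu)\,\mathbf 1_{z_B},$$
where $\mathbf 1_z$ is the unit mass at $z$. By construction, every configuration satisfies
\begin{equation}\label{eq-low}
\int_{Z\setminus\BB(\xi,\varepsilon_n)}|z-\xi|^s\,d\mu_n[u](z)\ge1.
\end{equation}

The exceptional cells contribute at most $1/n$ to $\mu_n[u]$, whatever $u$ is. For the other cells we have $\osc_B(u\circ h)\le\osc_{B^*}u$. So if $(h,K)$ is one of the pairs listed above and $A\subset K$ is compact, then
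\begin{equation}\label{eq-trans}
\mu_n[u\circ h](A)\le C\mu_n[u](A^*)+\frac1n,
\end{equation}
where $A^*$ is the $\varepsilon_n^2$-neighborhood of $h(A)$, and $C$ depends only on $\eta$ and $Z$.

\subsection{Equicontinuity}

In this subsection, $u_n:Z\to[0,1]$ are $c$-monotone functions for a fixed $c$, and $p_n\to p$ are points of $Z$. For $A\subset Z$, put
$$\omega(A)=\lim_n\osc_Au_n.$$
We first transport \eqref{eq-low} to small scales.

\begin{lem}\label{lem-scale}
Let $\varepsilon_n^2\le\lambda_n\le\varepsilon_n$. Suppose that the restrictions of the measures $|z-p_n|^s\,d\mu_n[u_n](z)$ to $Z\setminus\BB(p_n,\lambda_n)$ have bounded mass, and let $\nu$ be their weak limit. Let $D=|x-p|>0$ and $0<r<\frac14\min\{c,D\}$, and assume that $r\lambda_n\le\delta\varepsilon_nD^2$ for almost all $n$. Then
$$\omega(\BB(x,r))^q\le\frac C{D^s}\int_Z\Big(\frac r{r+|x-z|}\Big)^s\,d\nu(z),$$
where $C$ depends only on $G$ and the metric of $Z$.
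\end{lem}

\begin{proof}
Let $0<a<\omega(\BB(x,r))$. For almost all $n$ there is $t_n$ such that both $\{u_n<t_n\}$ and $\{u_n>t_n+a\}$ meet $\BB(x,r)$. The components of these sets are arcwise connected and have diameter greater than $4r$. So the two sets contain arcs $E_n$ and $F_n$ of diameter at least $r$ within distance $2r$ of $x$.

Take $g$ as in \eqref{eq-zoom}. For almost all $n$ we have $|x-p_n|\ge3D/4>3r$. Then $gE_n$ and $gF_n$ have diameter at least $\delta$ and distance at least $\delta$ from $gp_n$. Thus \eqref{eq-low} applies to the point $gp_n$ and the function $a^{-1}(u_n-t_n)\circ g^{-1}$, and it gives
\begin{equation}\label{eq-a}
a^q\le\frac1{m_n}\sum_{|z_B-gp_n|\ge\varepsilon_n}|z_B-gp_n|^s\,\Phi_{\tau_n}\big(\osc_B(u_n\circ g^{-1})\big).
\end{equation}

Consider a cell $B$ in this sum that is not exceptional for $g^{-1}$. Put $y=g^{-1}z_B$ and $z=z_{B^*}$, so that $|y-z|<\varepsilon_n^2$. By \eqref{eq-zoom},
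$$\varepsilon_n\le|z_B-gp_n|\le\frac{4C_0}{3D}\cdot\frac{r\,|y-p_n|}{r+|x-y|}.$$
If $|y-p_n|<2\lambda_n$ and $n$ is large, then $|x-y|\ge D/2$, and the right side is at most $6C_0r\lambda_n/D^2\le\varepsilon_n/2$. This is impossible. So $|y-p_n|\ge2\lambda_n$, and it follows that
$$|z-p_n|\ge\lambda_n\quad\text{and}\quad|z_B-gp_n|\le\frac{6C_0}D\cdot\frac{r\,|z-p_n|}{r+|x-z|}.$$
The multiplicity of $B\mapsto B^*$ is bounded independently of $g$, since $g^{-1}$ is locally $\eta_0$-quasisymmetric. The exceptional cells contribute at most $1/n$ to \eqref{eq-a}. Passing to the limit in $n$, and then letting $a\to\omega(\BB(x,r))$, we obtain the lemma.
\end{proof}

The next lemma is where the large exponent $s$ and the absence of local cut points are used.

\begin{lem}\label{lem-equi}
\begin{enumerate}
\item If $\int_{Z\setminus\BB(p_n,\varepsilon_n)}|z-p_n|^s\,d\mu_n[u_n](z)$ is bounded, then $u_n$ converges locally uniformly on $Z\setminus\{p\}$.
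\item If $\mu_n[u_n](Z\setminus\BB(p_n,\varepsilon_n^2))$ is bounded, then $u_n$ converges uniformly on $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to show that $\omega(\BB(x,r))\to0$ as $r\to0$, for $x\ne p$ in case (1) and for $x=p$ in case (2). Indeed, the hypothesis of (2) implies that of (1). Put
$$A_r=\Big\{y:\frac r\Lambda\le|y-x|\le\Lambda r\Big\},\qquad A_r'=\Big\{z:\frac r{2\Lambda}\le|z-x|\le2\Lambda r\Big\}.$$

\begin{claim}\label{cla-ann}
There are a finite measure $\mu$ and a constant $C_1$ such that
$$\omega(\BB(y,\rho r))^q\le C_1\big(\mu(A_r')+\rho^s\big)$$
for all small $r$, all $y\in A_r$ and all $0<\rho<1/(4\Lambda)$.
\end{claim}

In case (1), apply Lemma \ref{lem-scale} to $\BB(y,\rho r)$ with $\lambda_n=\varepsilon_n$. Its hypotheses hold for small $r$, because $|y-p|\ge|x-p|/2$. The integrand is at most $1$ on $A_r'$. Outside $A_r'$ we have $|y-z|\ge r/(2\Lambda)$, so it is at most $(2\Lambda\rho)^s$. The claim follows with $\mu=\nu$.

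In case (2), let $\mu$ be the weak limit of the restrictions of $\mu_n[u_n]$ to $Z\setminus\BB(p_n,\varepsilon_n^2)$. Lemma \ref{lem-scale} applies with $\lambda_n=\varepsilon_n^2$, and it gives
$$\omega(\BB(y,\rho r))^q\le C\int_Z\Big(\frac{\rho r\,|z-p|}{|y-p|\,(\rho r+|y-z|)}\Big)^s\,d\mu(z).$$
The integrand is at most $(2\Lambda^2)^s$ on $A_r'$. Outside $A_r'$ we have $|z-p|\le2|y-z|$, so it is at most $(2\Lambda\rho)^s$. This proves the claim.
\medskip

For $2r<c$, monotonicity shows that the oscillation of $u_n$ on $\BB(x,r)$ is at most its oscillation on the sphere $\{y:|y-x|=r\}$. By (B2), any two points of this sphere are joined by an arc in $A_r$. By (B1), $A_r$ is covered by at most $C\rho^{-Q}$ balls of radius $\rho r$ centered in $A_r$. Hence
$$\omega(\BB(x,r))\le C_2\,\rho^{-Q}\big(\mu(A_r')+\rho^s\big)^{1/q}.$$
Since $\mu$ is finite and $x\notin A_r'$, we have $\mu(A_r')\to0$ as $r\to0$. Therefore
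$$\limsup_{r\to0}\omega(\BB(x,r))\le C_2\,\rho^{s/q-Q}=C_2\,\rho.$$
Letting $\rho\to0$ completes the proof.
\end{proof}

\subsection{The quotient defined by the functions of finite energy}

For an open set $U\subset Z$, let $\cW(U)$ consist of the functions $w:U\to\IR$ that are locally uniform limits of continuous functions $u_n:Z\to\IR$ such that $\mu_n[u_n](A)$ is bounded for every compact $A\subset U$. These functions are continuous, and they can be restricted to smaller open sets.

\begin{lem}\label{lem-W}
\begin{enumerate}
\item $\cW(U)$ is a vector lattice containing the constants.
\item If $w\in\cW(U)$ and $g\in G$, then $w\circ g\in\cW(g^{-1}U)$.
\item If $w\in\cW(U)$, $a>0$ and $\{w\ge a\}$ is compact, then $(w-2a)_+$, extended by zero, belongs to $\cW(Z)$.
\item For some $\xi\in Z$, the space $\cW(Z\setminus\{\xi\})$ contains a nonconstant function.
\end{enumerate}
\end{lem}

\begin{proof}
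If $\psi:\IR^2\to\IR$ is Lipschitz, then $\mu_n[\psi(u,v)]\le C(\psi)(\mu_n[u]+\mu_n[v])$. This gives (1), and (2) follows from \eqref{eq-trans}.

For (3), choose an open set $V$ with $\{w\ge a\}\subset V$ and $\overline V\subset U$. For almost all $n$, the approximating function $u_n$ is less than $2a$ on $\partial V$. Let $v_n=(u_n-2a)_+$ on $V$ and $v_n=0$ elsewhere. These functions are continuous and converge uniformly to the required limit. Since cells are connected, $\osc_Bv_n\le\osc_Bu_n$. Only cells meeting $V$ contribute to $\mu_n[v_n]$, and all but finitely many of them are centered in a fixed compact subset of $U$. So $\mu_n[v_n](Z)$ is bounded.

For (4), choose configurations $(\xi_n,u_n)$ for which the integral in \eqref{eq-low} is at most $2$, and let $\xi=\lim\xi_n$. By truncation and Lemma \ref{lem-mono}, we may assume that $u_n$ is $\delta$-monotone with values in $[0,1]$. By Lemma \ref{lem-equi}(1), $u_n$ converges to some $w\in\cW(Z\setminus\{\xi\})$. Each $u_n$ takes both values $0$ and $1$ outside $\BB(\xi_n,\delta)$, so $w$ takes both values as well.
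\end{proof}

Write $x\sim y$ if $w(x)=w(y)$ for all $w\in\cW(Z)$. This is a closed $G$-invariant equivalence relation. Let $\pi:Z\to M$ be the quotient map. As a Hausdorff continuous image of $Z$, the space $M$ is a locally connected metrizable continuum. By the lattice version of the Stone--Weierstrass theorem, $\cW(Z)$ is dense in $C(M)$.

\begin{lem}\label{lem-M}
The space $M$ has more than one point and no cut points. The fibers of $\pi$ are connected and nowhere dense.
\end{lem}

\begin{proof}
Suppose first that $\cW(Z)$ contains only constants. Let $\xi$ be as in Lemma \ref{lem-W}(4). Take distinct points $\zeta,\zeta'\in G\xi$, and functions $u\in\cW(Z\setminus\{\zeta\})$ and $u'\in\cW(Z\setminus\{\zeta'\})$. The function
$$\min\{|u-u(\zeta')|,\ |u'-u'(\zeta)|\}$$
belongs to $\cW(Z\setminus\{\zeta,\zeta'\})$ and tends to zero at both $\zeta$ and $\zeta'$. By Lemma \ref{lem-W}(3), it must vanish identically. So the singletons $\{\zeta\}$, $\zeta\in G\xi$, together with the spaces $\cW(Z\setminus\{\zeta\})$, form a nested family. This contradicts Lemma \ref{lem-nest}. Hence $M$ has more than one point, and the fibers are nowhere dense by Lemma \ref{lem-triple}.

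Next, suppose that a fiber $P$ is covered by two disjoint open sets $U_1$ and $U_2$ and meets both. Choose $w\in\cW(Z)$ with $w\ge3$ on $P$ and $w\le0$ outside $U_1\cup U_2$. Apply Lemma \ref{lem-W}(3) to $w|_{U_1}$ with $a=1$. The resulting element of $\cW(Z)$ is not constant on $P$, which is impossible. So the fibers are connected.

Finally, suppose that $Z\setminus P$ is disconnected for some fiber $P$. For each translate of $P$, take all locally constant functions on its complement. Let $P_1\ne P_2$ be translates, with such functions $u_1$ and $u_2$. Since $P_2$ is connected, $u_1$ is constant on a neighborhood of $P_2$, and similarly for $u_2$. Thus the set of points outside $P_1\cup P_2$ where $u_1\ne u_1(P_2)$ and $u_2\ne u_2(P_1)$ is open and closed in $Z$, and so it is empty. We have again obtained a nested family, contrary to Lemma \ref{lem-nest}. Therefore $M$ has no cut points.
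\end{proof}

\section{The proof of Theorem \ref{thm-1}}\label{sec-6}

\subsection{Convergence in the quotient}

We keep the notation of Section \ref{sec-5}.

\begin{lem}\label{lem-conv}
Let $(k_n)$ be either $(h_n)$ or $(h_n^{-1})$. Suppose that there are three sequences $(y_n^i)$, $i=1,2,3$, with distinct limits in $Z$, such that the sequences $\pi k_n(y_n^i)$ have distinct limits in $M$. Then $\pi\circ k_n$ converges uniformly to a continuous surjection $Z\to M$.
\end{lem}

\begin{proof}
For uniform convergence, it suffices to show that if $y_n$ and $y_n'$ have the same limit $y$, then $\pi k_n(y_n)$ and $\pi k_n(y_n')$ have the same limit. Suppose instead that these limits are $b\ne b'$. We may assume that the limits of $y_n^1$ and $y_n^2$ differ from $y$. Put $b_i=\lim\pi k_n(y_n^i)$.

Since $M$ is a locally connected continuum without cut points, there are two disjoint arcs, possibly degenerate, from $\{b,b'\}$ to $\{b_1,b_2\}$. When the two sets are disjoint, this is the two-arc theorem \cite{Wh}. When they share a point, use that point and an arc in its complement. Enlarge the arcs to disjoint continua $J$ and $J'$ that contain them in their interiors, with $b\in J$ and $b'\in J'$. The fibers of $\pi$ are connected, so
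$$E_n=k_n^{-1}\pi^{-1}(J)\quad\text{and}\quad F_n=k_n^{-1}\pi^{-1}(J')$$
are continua. For almost all $n$ we have $y_n\in E_n$ and $y_n'\in F_n$, and each of the two continua contains one of $y_n^1$, $y_n^2$. So their diameters are bounded below by some $c\in(0,1)$.

Choose $w\in\cW(Z)$ with $w<0$ on $\pi^{-1}(J)$ and $w>1$ on $\pi^{-1}(J')$. Truncate its approximating functions to obtain $u_n:Z\to[0,1]$ with $\mu_n[u_n](Z)$ bounded. For almost all $n$, the function $u_n\circ k_n$ equals $0$ on $E_n$ and $1$ on $F_n$. Let $v_n$ be the $c$-monotone function obtained from it by Lemma \ref{lem-mono}. By \eqref{eq-trans}, the energy of $v_n$ is bounded outside the ball of radius $\varepsilon_n^2$ about the excluded point of $k_n$. So $v_n$ converges uniformly, by Lemma \ref{lem-equi}(2). This is incompatible with $v_n(y_n)=0$ and $v_n(y_n')=1$.

The limit is onto because it is a uniform limit of surjections between compact spaces.
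\end{proof}

The quotient $M$ depends on the sequence $(h_n)$, but the triple $T$ of Lemma \ref{lem-triple} does not. This allows us to deduce a uniform statement.

\begin{lem}\label{lem-key}
For each $\eta$ there is $\delta_1>0$ with the following property. If $h$ is $\eta$-admissible and $h(T)$ is $\delta_0$-separated, then the triples $h^{-1}(T)$ and $h(\gamma T)$, $\gamma\in\Sigma$, are $\delta_1$-separated.
\end{lem}

\begin{proof}
Suppose that $h_n$ is a counterexample for $\delta_1=1/n$, and apply Section \ref{sec-5} to the sequence $(h_n)$. By Lemmas \ref{lem-triple} and \ref{lem-M}, $\pi$ is injective on every translate of $T$.

Apply Lemma \ref{lem-conv} to $h_n^{-1}$ and the triples $h_n(T)$. It shows that $\pi\circ h_n^{-1}$ converges uniformly to a continuous surjection $\alpha$. For each $x\in Z$ we then have $\alpha(\lim h_n(x))=\pi(x)$. Hence the three points of $h_n(\gamma T)$ have distinct limits, for every $\gamma\in\Sigma$.

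Take three disjoint nonempty open subsets of $M$. Their preimages under $\alpha$ are nonempty and open, and the fibers of $\pi$ are nowhere dense. So there is a triple $T'$ on which both $\alpha$ and $\pi$ are injective. The points of $h_n^{-1}(T')$ have distinct limits, and Lemma \ref{lem-conv} applies to $h_n$ and these triples. Thus $\pi\circ h_n$ converges uniformly to a continuous map $\beta$, and $\beta(\lim h_n^{-1}(x))=\pi(x)$ for all $x$. So the three points of $h_n^{-1}(T)$ have distinct limits too. This contradicts the choice of $h_n$.
\end{proof}

\subsection{Construction of the quasi-isometry}

Let $f$ be as in Theorem \ref{thm-1}. A weakly quasisymmetric embedding of a connected doubling space into a doubling space is quantitatively quasisymmetric \cite[Theorem 10.19]{He}. We apply this, in the original visual metrics, to small connected neighborhoods. It follows that $f$ is locally $\eta_1$-quasisymmetric off one point, where $\eta_1$ depends only on $H$ and the two boundaries. This remains true after the change of metric in Section \ref{sec-3}.

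By Lemma \ref{lem-same}, there is a quasisymmetric homeomorphism $\partial G'\to Z$. We fix one, independently of $f$. By Theorem \ref{Thm-A}, it is induced by a quasi-isometry. After composing with it, we may assume that $G'=G$. All the maps $g'fg$ with $g,g'\in G$ are then $\eta$-admissible for one $\eta$, which depends only on the data of the theorem.

For each $g\in G$, choose $F(g),F'(g)\in G$ such that the triples
$$F(g)^{-1}f(gT)\quad\text{and}\quad F'(g)^{-1}f^{-1}(gT)$$
are $\delta_0$-separated. Let $\delta_1$ be given by Lemma \ref{lem-key}. By (B4), there is $C_3$ such that an element of $G$ taking some $\delta_1$-separated triple to a $\delta_0$-separated triple has word length at most $C_3$.

Fix $g$ and apply Lemma \ref{lem-key} to $h=F(g)^{-1}fg$. For $\gamma\in\Sigma$, the triple $h(\gamma T)$ is $\delta_1$-separated, and its image under $F(g\gamma)^{-1}F(g)$ is $\delta_0$-separated. Likewise, $h^{-1}(T)$ is $\delta_1$-separated, and its image under $F'(F(g))^{-1}g$ is $\delta_0$-separated. Hence, in the word metric,
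$$|F(g\gamma)-F(g)|\le C_3\quad\text{and}\quad|F'(F(g))-g|\le C_3.$$
The same argument for $f^{-1}$ gives these inequalities with $F$ and $F'$ interchanged. So $F$ and $F'$ are $C_3$-Lipschitz and inverse to each other up to an error $C_3$. In particular, $F$ is a quasi-isometry whose constants depend only on $C_3$.

It remains to identify its boundary map. Let $g_k\in G$ tend to $x\in Z$, and let $b\in Z$ be the limit of $F(g_k)$. By the convergence property, after passing to a subsequence, at least two points of $g_kT$ tend to $x$. So at least two points of $f(g_kT)$ tend to $f(x)$. On the other hand, $f(g_kT)$ is the image of a $\delta_0$-separated triple under $F(g_k)$, so along a further subsequence at least two of its points tend to $b$. Hence $b=f(x)$.

This proves (1), and (2) follows from Theorem \ref{Thm-A}.\qed

\section{The proof of Theorem \ref{thm-2} and an application}\label{sec-7}

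\begin{proof}[The proof of Theorem \ref{thm-2}]
Only the implication from (1) to (2) needs proof. The map $f$ extends to a homeomorphism of the one-point compactifications $\partial G$ and $\partial G'$, with $f(\xi)=\xi'$. On small neighborhoods, a parabolic metric is uniformly comparable to a multiple of the visual metric. By \cite[Theorem 10.19]{He}, $f$ is locally quasisymmetric off $\xi$, quantitatively, first in the parabolic metrics and then in the visual ones. So $f$ is $\theta$-quasim\"obius by Theorem \ref{thm-1}.

The ratio of the parabolic distances from $x$ to $a$ and from $x$ to $b$ is comparable to the cross-ratio
$$\frac{|x-a|\,|b-\xi|}{|x-b|\,|a-\xi|},$$
and the same holds in the target. Therefore $f$ is quantitatively quasisymmetric in the parabolic metrics.
\end{proof}

\begin{proof}[The proof of Corollary \ref{cor-1}]
Property (T) implies property (FA) \cite{Wa}. A hyperbolic group with circle boundary is virtually a surface group (see \cite{KB}), and so it does not have property (T). A random group at density less than $1/2$ is, with overwhelming probability, an infinite hyperbolic group with property (FA) whose boundary is the Menger curve \cite{DGP}. In both cases Theorems \ref{thm-1} and \ref{thm-2} apply.
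\end{proof}

\end{document}
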